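\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\title[A short proof of the Thouless conjecture]{A short proof of the Thouless conjecture on Wannier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Tao and Yang showed that a Bloch bundle of rank $r$ over $\TT^2$ with non-zero Chern number has a Wannier basis in which $r-1$ generators decay exponentially and the last has a full asymptotic expansion starting at order $|x|^{-2}$. We give a short proof based on a dimension count, Stokes' theorem and a Gaussian integral. The same lemmas shorten the proof of their three-dimensional theorem, with the sharp rate $\cO(|x|^{-5/2})$.
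\end{abstract}
\maketitle

\section{Introduction}

A group of Bloch bands in dimension two or three has an exponentially localized orthonormal Wannier basis exactly when its Chern numbers vanish \cite{P07,MPPT}. For the remaining bands in dimension two, Thouless \cite{T84} predicted the decay rate $\cO(|x|^{-2})$. Becker--Tao--Yang \cite{BTY} proved this with a complete asymptotic expansion. In dimension three they obtained the rate $\cO(|x|^{-7/3})$, which they later improved to $\cO(|x|^{-5/2})$ \cite{BTY2}.

This paper gives a simpler proof of the two-dimensional theorem, using no classification of vector bundles and no singular angular integrals. We then deduce the three-dimensional result from the same lemmas.

\subsection{Setting and main results}
Let $\Gamma\subset\RR^d$ be a lattice with dual lattice $\Gamma^*$, and put $\TT^d=\RR^d/\Gamma^*$ and $\cH=L^2(\RR^d/\Gamma)$. For $\gamma\in\Gamma^*$, let $\tau(\gamma)$ be multiplication by $e^{-i\langle\gamma,x\rangle}$, as dictated by the Bloch transform.

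\begin{assumption*}
The operators $P(k)$, $k\in\RR^d$, are orthogonal projections of rank $r$ on $\cH$. The map $k\mapsto P(k)$ is real analytic with values in $L(\cH,C(\RR^d/\Gamma))$, and
\begin{equation}\tag{A}\label{eq:A}
P(k+\gamma)=\tau(\gamma)P(k)\tau(\gamma)^{-1},\qquad\gamma\in\Gamma^*.
\end{equation}
\end{assumption*}

In \cite{BTY2} analyticity is required with values in $L(\cH,C^\infty)$, which is clearly enough. The hypothesis in \cite{BTY} is worded as analyticity together with $\Ran P(k)\subset C^\infty$. Appendix~\ref{app} checks that this wording also implies our assumption.

A \emph{local section} is a measurable map $k\mapsto\varphi(k)\in\Ran P(k)$ on a subset of $\RR^d$. A \emph{section} of the \textbf{Bloch bundle} $\mathcal E\to\TT^d$ is such a map on $\RR^d$ with $\varphi(k+\gamma)=\tau(\gamma)\varphi(k)$. Its \emph{Wannier function} is its inverse Bloch transform
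\begin{equation}\label{eq:w}
w(\varphi)(x)=\frac1{|\RR^d/\Gamma^*|}\int_{\RR^d/\Gamma^*}e^{i\langle k,x\rangle}\varphi(k,x)\,dk .
\end{equation}
Suppose that the sections $\varphi_1,\dots,\varphi_r$ form an orthonormal basis of $\Ran P(k)$ for almost every $k$. Then the sections $e^{-i\langle k,n\rangle}\varphi_a$, $n\in\Gamma$, are an orthonormal basis of the square integrable sections. Their Wannier functions are the translates $\psi_a(x-n)$ of $\psi_a=w(\varphi_a)$, and these form a \textbf{Wannier basis}.

The first Chern class is represented by $\frac{i}{2\pi}\Omega_P$, where $\Omega_P=\tr(P\,dP\wedge dP)$. For $d=2$ the Chern number is $\frac{i}{2\pi}\int_{\TT^2}\Omega_P$, with the orientation $dk_1\wedge dk_2$.

\begin{theo}[{\cite[Theorem 1]{BTY}}]\label{theo:2d}
Let $d=2$ and let $\mathcal E$ have Chern number $m\neq0$. There is a Wannier basis in which $\psi_1,\dots,\psi_{r-1}$ decay exponentially and, for every $N$, as $|x|\to\infty$,
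\begin{equation}\label{eq:main}
\psi_r(x)=\frac1{|\RR^2/\Gamma^*|}\sum_{|\alpha|<N}c_{m,\alpha}(\theta_x)\,|x|^{-2-|\alpha|}\,\partial_k^\alpha\Phi(0,x)+\cO(|x|^{-2-N}).
\end{equation}
Here $\Phi$ is a smooth normalized local section near $k=0$, $x=|x|(\sin\theta_x,\cos\theta_x)$, and
\[
c_{m,0}(\theta_x)=2\pi(-1)^m m\,e^{-im\theta_x},\qquad
c_{m,\alpha}(\theta_x)=\frac{|x|^{2+|\alpha|}}{\alpha!}\,(-i\partial_x)^\alpha\frac{c_{m,0}(\theta_x)}{|x|^2}.
\]
\end{theo}

The next statement contains the bound $\cO(|x|^{-7/3})$ of \cite[Theorem 2]{BTY}.

\begin{theo}[\cite{BTY2}]\label{theo:3d}
Let $d=3$ and let $\mathcal E$ be non-trivial. There is a Wannier basis in which $\psi_1,\dots,\psi_{r-1}$ decay exponentially and $\psi_r(x)=\cO(|x|^{-5/2})$.
\end{theo}

\subsection{Comparison with the earlier proofs}
As in \cite{BTY}, Theorem~\ref{theo:2d} comes from a frame whose only singularity is a vortex in its last vector. The simplifications are the following.

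\begin{enumerate}
\item To find $r-1$ analytic sections, \cite{BTY} splits the bundle by Thom transversality. It then invokes the equivalence of the topological and real analytic classifications of bundles. We count dimensions in a finite-dimensional space of sections that are analytic from the start (Lemma~\ref{lem:generic}).

\item The vortex in \cite{BTY} uses the classification of line bundles, the index formula for the Euler class, a homotopy and a mollification. For us, one more use of Lemma~\ref{lem:generic} gives the last vector near the boundary of the Brillouin zone. The single formula \eqref{eq:Phi} continues it inside.

\item The Fourier transform of the vortex is computed in \cite{BTY} from a divergent polar integral, through $(\sin\theta+i0)^{-2}$ and principal values, or through Bessel functions. We write the vortex as an absolutely convergent superposition of Gaussians (Lemma~\ref{lem:gauss}). We keep the Taylor expansion of \cite{BTY}, but all its terms are now derivatives of the first, so no further integral has to be evaluated.
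\end{enumerate}

For Theorem~\ref{theo:3d}, the helical vortex line is from \cite{BTY}, and the key idea of a rotating odd angular profile is from \cite{BTY2}. We take the profile constant on two arcs and use the lemmas of Section~\ref{sec:t2}. This removes both dyadic decompositions of \cite{BTY2}.

\smallsection{Other related works}
Rashba--Zhukov--Efros \cite{RZE} obtained the rate $|x|^{-2}$ for the lowest Landau level. Apart from \cite{BTY}, the work closest to ours is that of Li--Dong--Ledwith--Khalaf \cite{LDLK}. They project trial orbitals, a standard method reviewed in \cite{M12}, and express the Chern number as a winding number, as we do in \eqref{eq:stokes}. They reach a single vortex by deforming, moving and merging zeros, and they find the leading term \eqref{eq:K}. Our argument never examines those zeros. Gunawardana--Turner--Barnett \cite{GTB} and Xie et al.\ \cite{X24} construct vortex gauges with the Weierstrass $\sigma$-function. Monaco--Panati--Pisante--Teufel \cite{MPPT} construct singular frames of optimal Sobolev regularity. Cornean--Monaco--Moscolari \cite{CMM} give an algorithm for $r-1$ analytic orthonormal sections.

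The individual tools are classical. The dimension count is the general position argument familiar from Serre's splitting theorem \cite{Se}. The Gaussian computation is the planar case of the one for higher Riesz transforms, which rests on Hecke's identity \cite[Chapter III, \S3]{St70}.

\smallsection{Notations and conventions}
The inner product of $\cH$ is antilinear in its first argument. We write $D=-i\partial$ and $\cF f(x)=\int e^{i\langle k,x\rangle}f(k)\,dk$, extended as usual to tempered distributions. The vortex of degree $m\in\ZZ$ is
\[
u_m(k)=\Big(\frac{k_1+ik_2}{|k|}\Big)^m,\qquad k\in\RR^2\setminus\{0\}.
\]

\smallsection{Structure of the paper}
Section~\ref{sec:vb} reduces both theorems to rank one. Theorem~\ref{theo:2d} is proved in Section~\ref{sec:t2} and Theorem~\ref{theo:3d} in Section~\ref{sec:t3}.

\section{Generic sections and Wannier functions}\label{sec:vb}

We begin with the usual relation between regularity and decay. Since $\varphi=P\varphi$, a local section that is smooth or analytic with values in $\cH$ is also smooth or analytic with values in $C(\RR^d/\Gamma)$. Let $Y$ be a unit cell of $\Gamma$. For $y\in Y$, the numbers $w(\varphi)(y+n)$, $n\in\Gamma$, are the Fourier coefficients of the periodic function $k\mapsto e^{i\langle k,y\rangle}\varphi(k,y)$. Hence $w(\varphi)=\cO(|x|^{-\infty})$ for a smooth section, and $w(\varphi)$ decays exponentially for an analytic section.

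\begin{lemm}\label{lem:generic}
Let $X\subset\RR^d$ be a finite union of affine subspaces of dimension less than $2r$. Then $\mathcal E$ has an analytic section with no zero on $X$.
\end{lemm}

\begin{proof}
Identify $\cH$ with $L^2(Y)$. Each $g\in L^2(Y)$ gives an analytic section $k\mapsto P(k)(e^{-i\langle k,\cdot\rangle}g)$, and the values of these sections fill every fibre. As $\TT^d$ is compact, finitely many of them, $s_1,\dots,s_M$, span every fibre. For each affine subspace $X'$ making up $X$, the set
\[
\Big\{(k,c)\in X'\times\CC^M:\ \sum_j c_js_j(k)=0\Big\}
\]
is therefore a smooth manifold of real dimension $\dim X'+2(M-r)<2M$. Its projection to $\CC^M$ has measure zero. Take $\sum_jc_js_j$ with $c$ outside these null sets.
\end{proof}

For a smooth local orthonormal frame $e_1,\dots,e_r$ we have the standard identity
\begin{equation}\label{eq:berry}
\Omega_P=\sum_a d\langle e_a,de_a\rangle .
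\end{equation}
Indeed, put $A_{ab}=\langle e_a,de_b\rangle$. The relation $(dP)e_a=(1-P)de_a$ gives $\Omega_P=\tr(dA+A\wedge A)$, and $\tr(A\wedge A)=0$.

\begin{prop}\label{prop:split}
For $d\le3$ there are analytic orthonormal sections $\varphi_1,\dots,\varphi_{r-1}$. The projection onto their orthogonal complement in $\Ran P$ has rank one, satisfies Assumption \eqref{eq:A}, and has the same Chern numbers as $P$.
\end{prop}

\begin{proof}
If $r\geq2$, apply Lemma~\ref{lem:generic} with $X=\RR^d$ and normalize to get $\varphi_1$. Then $P'=P-\varphi_1\langle\varphi_1,\cdot\rangle$ satisfies the assumption with rank $r-1$. By \eqref{eq:berry}, $\Omega_P-\Omega_{P'}$ is the differential of the periodic form $\langle\varphi_1,d\varphi_1\rangle$. Now use induction on $r$.
\end{proof}

The functions $w(\varphi_1),\dots,w(\varphi_{r-1})$ decay exponentially. \emph{We may therefore assume from now on that $r=1$.}

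\section{Asymptotics on \texorpdfstring{$\TT^2$}{T2}}\label{sec:t2}

Let $Q$ be a closed period parallelogram of $\Gamma^*$ centred at $0$. We first show that any phase with the right winding number can be prescribed inside $Q$.

\begin{prop}\label{prop:vortex}
Let $m$ be the Chern number. Let $U:Q\to\mathbb S^1$ be smooth outside a finite set $Z$ of interior points, with winding number $m$ along $\partial Q$. Then there is a smooth normalized local section $\Phi$ on $Q$ such that $U\Phi$ extends to a section which is smooth outside $Z+\Gamma^*$.
\end{prop}

\begin{proof}
Let $e$ be a smooth normalized local section on $Q$. For instance, transport a unit vector of $\Ran P(0)$ along rays by Kato's equation $\dot e=[\dot P,P]e$.

By Lemma~\ref{lem:generic}, some analytic section $s$ has no zero on the four lines containing the sides of $Q$. Choose a collar $R=Q\setminus(1-\varepsilon)Q$ that avoids $Z$ and the zeros of $s$. On $R$ write $s/\|s\|=ge$, with $|g|=1$. The form $\langle ge,d(ge)\rangle=g^{-1}dg+\langle e,de\rangle$ comes from the section $s/\|s\|$, so its integrals over opposite sides of $Q$ cancel. By Stokes' theorem and \eqref{eq:berry},
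\begin{equation}\label{eq:stokes}
\frac1{2\pi i}\int_{\partial Q}\frac{dg}{g}=\frac{i}{2\pi}\int_{\partial Q}\langle e,de\rangle=\frac{i}{2\pi}\int_Q\Omega_P=m .
\end{equation}
Thus $g/U$ has winding number zero on the annulus $R$, and $g=Ue^{i\beta}$ for a smooth real function $\beta$ on $R$. Take a real $\eta\in C^\infty(Q)$, supported in $R$ and equal to $1$ near $\partial Q$, and set
\begin{equation}\label{eq:Phi}
\Phi=\exp(i\eta\beta)\,e .
\end{equation}
Near $\partial Q$ we have $U\Phi=s/\|s\|$. The equivariant extension of $U\Phi$ is therefore well defined and smooth across $\partial Q+\Gamma^*$.
\end{proof}

Next we compute the Fourier transform of the vortex.

\begin{lemm}\label{lem:gauss}
For every $m\in\ZZ$,
\begin{equation}\label{eq:K}
\cF u_m(x)=2\pi|m|\,i^{|m|}\,\frac{u_m(x)}{|x|^2}\qquad\text{on }\RR^2\setminus\{0\}.
\end{equation}
\end{lemm}

\begin{proof}
The case $m=0$ is clear. Reflecting the second coordinate exchanges $m$ and $-m$, so let $m>0$. Put $a_m=\int_0^\infty e^{-t}t^{m/2-1}\,dt$. Then $a_{m+2}=\frac m2a_m$, and by scaling
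\[
u_m(k)=\frac1{a_m}\int_0^\infty(k_1+ik_2)^me^{-t|k|^2}\,t^{m/2-1}\,dt .
\]
Let $z=x_1+ix_2$. Under $\cF$, multiplication by $k_1+ik_2$ becomes $-2i\partial_{\bar z}$, and $e^{-t|k|^2}$ becomes $\frac\pi te^{-z\bar z/4t}$. Hence
\[
\cF u_m(x)=\frac1{a_m}\int_0^\infty\frac\pi t\Big(\frac{iz}{2t}\Big)^me^{-|x|^2/4t}\,t^{m/2-1}\,dt
=\pi\Big(\frac{iz}2\Big)^m\,\frac{a_{m+2}}{a_m}\Big(\frac2{|x|}\Big)^{m+2},
\]
where we took $|x|^2/4t$ as the new variable. This is \eqref{eq:K}.

To justify taking $\cF$ under the integral, pair with a test function supported in $x\neq0$ and use Fubini's theorem. It applies because the $t$-integral of the absolute value equals $1$ in the first display and $2\pi m|x|^{-2}$ in the second.
\end{proof}

The effect of a smooth amplitude is given by Taylor's formula.

\begin{lemm}\label{lem:taylor}
Let $u,K\in C^\infty(\RR^2\setminus\{0\})$ be homogeneous of degrees $0$ and $-2$, with $\cF u=K$ away from $0$. For $f\in C_c^\infty(\RR^2)$, $N\in\NN$ and $|x|\ge1$,
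\[
\cF(uf)(x)=\sum_{|\alpha|<N}\frac{\partial^\alpha f(0)}{\alpha!}\,D^\alpha K(x)+\cO(|x|^{-2-N}).
\]
The error is uniform for $f$ in a bounded subset of $C_c^\infty(\RR^2)$ and for $u,K$ with restrictions in a bounded subset of $C^\infty(\mathbb S^1)$.
\end{lemm}

\begin{proof}
Let $T$ be the Taylor polynomial of $f$ at $0$ of degree $N+2$. Fix $\chi\in C_c^\infty(\RR^2)$ equal to $1$ near $0$, and write
\[
uf=uT+u(f-\chi T)-u(1-\chi)T .
\]
Since $\partial^\alpha u=\cO(|k|^{-|\alpha|})$, the second term lies in $C_c^{N+2}$. The third term is smooth, and its derivatives of order $N+5$ are $\cO((1+|k|)^{-3})$, hence integrable. Both therefore have Fourier transform $\cO(|x|^{-2-N})$ on $|x|\geq1$. There we also have $\cF(uT)=T(D)K$, and $D^\alpha K=\cO(|x|^{-2-N})$ for $|\alpha|\ge N$. Each bound involves only the support of $f$ and finitely many derivatives of $f$, $u$ and $K$.
\end{proof}

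\begin{proof}[Proof of Theorem~\ref{theo:2d}]
Since $u_m(x)=i^me^{-im\theta_x}$, Lemma~\ref{lem:gauss} says that
\[
\cF(\sigma u_m)(x)=c_{m,0}(\theta_x)|x|^{-2},\qquad x\neq0,
\]
where $\sigma=-1$ if $m$ is negative and even, and $\sigma=1$ otherwise. Apply Proposition~\ref{prop:vortex} with $U=\sigma u_m$, and let $\psi_r$ be the Wannier function of the normalized section $U\Phi$.

Let $\chi$ be a smooth cutoff, supported in the interior of $Q$ and equal to $1$ near $0$. Then $(1-\chi)U\Phi$ extends to a smooth section, so
\[
\psi_r(x)=\frac1{|\RR^2/\Gamma^*|}\int_{\RR^2}e^{i\langle k,x\rangle}U(k)\chi(k)\Phi(k,x)\,dk+\cO(|x|^{-\infty}).
\]
The functions $f=\chi\,\Phi(\cdot,y)$, $y\in\RR^2/\Gamma$, form a bounded subset of $C_c^\infty(\RR^2)$. Applying Lemma~\ref{lem:taylor} to them and setting $y=x$ gives \eqref{eq:main}.
\end{proof}

\section{Decay on \texorpdfstring{$\TT^3$}{T3}}\label{sec:t3}

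This section uses two textbook facts. First, smooth Hermitian line bundles over a torus with the same Chern numbers are smoothly and unitarily isomorphic (see \cite[Chapter 17, Theorem 3.4]{Hu}; smooth and normalize the isomorphism). Second, van der Corput's lemma \cite[Chapter VIII, \S1]{St93} states that, for smooth $a$ and smooth real $S$ with $|S''|\ge\lambda>0$ on a compact interval $I$,
\begin{equation}\label{eq:vdc}
\Big|\int_Ie^{iS(t)}a(t)\,dt\Big|\le C\lambda^{-1/2}\big(\|a\|_{L^\infty(I)}+\|a'\|_{L^1(I)}\big),
\end{equation}
with an absolute constant $C$.

We also need a formula of \cite{BTY2}, which follows at once from Lemma~\ref{lem:gauss}. Let $h$ be smooth with $h(\theta+\pi)=-h(\theta)$. Its Fourier series has only odd frequencies $n$, and for these $|n|i^{|n|}=ni^n$. Summing \eqref{eq:K} against the rapidly decreasing Fourier coefficients of $h$ gives
\begin{equation}\label{eq:odd}
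\cF(h\circ\arg)(\rho\cos\omega,\rho\sin\omega)=-2\pi i\,\rho^{-2}h'(\omega+\pi/2),\qquad\rho>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:3d}]
\emph{The section.} The Chern class is an alternating integer form on $\Gamma^*\cong\ZZ^3$. Since $3$ is odd, it has a primitive null vector, which we take as the last vector of a basis of $\Gamma^*$. After a linear change of variables, which preserves decay rates, we have $\Gamma^*=2\pi\ZZ^3$ and $c_1(\mathcal E)=m(2\pi)^{-2}[dk_1\wedge dk_2]$. Put $Q=[-\pi,\pi]^2$ and
\[
k(q,t)=(q_1+\cos t,\ q_2+\sin t,\ t).
\]
Let $\mathcal E_0$ be the restriction of $\mathcal E$ to $k_3=0$. The map $k(q,t)\mapsto q$ is homotopic to the coordinate projection $\TT^3\to\TT^2$, so it pulls $\mathcal E_0$ back to a bundle with the Chern numbers of $\mathcal E$. Hence there is a smooth family of unitary maps $V(q,t):\Ran P(q,0)\to\Ran P(k(q,t))$ taking sections of $\mathcal E_0$ to sections of $\mathcal E$.

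Write $m=\sum_jm_j$ as a sum of one or two odd integers. Choose distinct interior points $p_j$ of $Q$, and real smooth cutoffs $\chi_j$ equal to $1$ near $p_j$, with disjoint supports in the interior of $Q$. Put $\theta_j=\arg(q-p_j)$. The proof of Proposition~\ref{prop:vortex} applies unchanged to $\mathcal E_0$. With $U=\prod_je^{im_j\theta_j}$ it gives a section $U\Phi$ of $\mathcal E_0$. Let $b$ be smooth, real and $\pi$-periodic, with $b(\theta)=-\theta$ for $|\theta|\le\pi/4$. Define a normalized section of $\mathcal E$ by
\[
\varphi(k(q,t))=\exp\Big(i\sum_jm_j\chi_j(q)\,b(\theta_j-t)\Big)\,U(q)\,V(q,t)\Phi(q),\qquad q\in Q .
\]
It is smooth away from $q=p_j$, and each of its $t$-derivatives is bounded. Near $q=p_j$ it equals $h_j(\theta_j-t)\Phi_j(q,t)$, where $\Phi_j$ is smooth and $h_j(\theta)=e^{im_j(\theta+b(\theta))}$. By construction,
\begin{equation}\label{eq:flat}
h_j(\theta+\pi)=-h_j(\theta),\qquad h_j'(\theta)=0\quad\text{if }|\sin\theta|\le1/\sqrt2 .
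\end{equation}

\emph{The estimate.} Write $x=(x',x_3)$ with $x'=\rho(\cos\omega,\sin\omega)$, and let $S(t)=\rho\cos(t-\omega)+x_3t$. Then
\[
w(\varphi)(x)=\frac1{(2\pi)^3}\int_0^{2\pi}e^{iS(t)}G(t)\,dt,\qquad
G(t)=\int_Qe^{i\langle q,x'\rangle}\varphi(k(q,t),x)\,dq .
\]

Suppose first that $|x_3|\ge2\rho$. Then $|S'|\ge|x_3|/2$, every derivative of $S$ is $\cO(|x_3|)$, and every derivative of $G$ is bounded uniformly in $x$. The functions $S'$ and $e^{iS}G$ are $2\pi$-periodic. Repeated integration by parts thus produces no boundary terms and gives $w(\varphi)(x)=\cO(|x|^{-\infty})$.

Now suppose that $|x_3|\le2\rho$, so that $\rho$ is comparable to $|x|$. Localize near the points $p_j$ as in the proof of Theorem~\ref{theo:2d}. Lemma~\ref{lem:taylor} with $N=1$ and formula \eqref{eq:odd} give, uniformly in $t$,
\[
G(t)=-2\pi i\,\rho^{-2}\sum_je^{i\langle p_j,x'\rangle}\,h_j'(\omega-t+\pi/2)\,\Phi_j(p_j,t,x)+\cO(\rho^{-3}).
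\]
The sum and its $t$-derivative are bounded uniformly in $x$. By \eqref{eq:flat}, the sum is supported where $|\cos(t-\omega)|\ge1/\sqrt2$. This set consists of at most three intervals in $[0,2\pi]$, and on them $|S''|\ge\rho/\sqrt2$. By \eqref{eq:vdc}, $w(\varphi)(x)=\cO(\rho^{-5/2})=\cO(|x|^{-5/2})$.
\end{proof}

\appendix
\section{Regularity of the projections}\label{app}

Pointwise estimates, here and in \cite{BTY}, need bounds on $k$-derivatives that are uniform in $x$. These are part of the hypothesis in \cite{BTY2}. For completeness we derive them from the wording in \cite{BTY}, by the argument of Hartogs' lemma.

\begin{lemm}
Let $P:\RR^d\to L(\cH)$ be real analytic, with each $\Ran P(k)$ a finite-dimensional subspace of $C^\infty(\RR^d/\Gamma)$. Then $P$ is real analytic with values in $L(\cH,C(\RR^d/\Gamma))$.
\end{lemm}

\begin{proof}
We work near $k=0$. Extend $P$ holomorphically to the complex ball $|k|<3\delta$, with $\|P\|\le M$ there. Let $(e_\xi)_{\xi\in\Gamma^*}$ be the orthonormal Fourier basis of $\cH$, and put
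\[
\ell_\xi(k)=\langle e_\xi,P(k)\,\cdot\,\rangle\in\cH^*,\qquad
v_\xi(k)=\frac{\log(\|\ell_\xi(k)\|/M)}{\log(2+|\xi|)} .
\]
The functions $v_\xi$ are plurisubharmonic and non-positive. For real $k$, the hypothesis gives $v_\xi(k)\to-\infty$ as $\xi\to\infty$.

Let $B$ be the complex ball $|k|<\delta$. Let $\mu$ be the harmonic measure at $i$ of the half-disc $\{|\zeta|<2,\ \operatorname{Im}\zeta>0\}$. For $p+iq\in B$, subharmonicity of $\zeta\mapsto v_\xi(p+\zeta q)$ and Fatou's lemma give
\[
v_\xi(p+iq)\le\int_{-2}^2v_\xi(p+tq)\,d\mu(t)\longrightarrow-\infty .
\]
Every ball of radius $2\delta$ centred in $B$ contains $B$. The mean value inequality therefore gives $\sup_Bv_\xi\le c\int_Bv_\xi$ for a constant $c>0$, and this tends to $-\infty$ by Fatou's lemma again. Thus $\sup_B\|\ell_\xi\|=\cO(|\xi|^{-\infty})$. The holomorphic series $P(k)=\sum_\xi e_\xi\,\ell_\xi(k)$ then converges uniformly on $B$ in $L(\cH,C(\RR^d/\Gamma))$.
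\end{proof}

\end{document}
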